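\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\nin}{\noindent}
\newcommand{\G}{\mathcal{G}}

\title{Sharp conditions for the asymptotic formula for the partition function of reversible coagulation-fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\nin Mathematics Subject Classification: Primary 60F05, 05A16; secondary 60K35, 11P82.

\nin Keywords and phrases: coagulation-fragmentation process, local limit theorem, expansive assemblies, Khintchine's method.

\begin{abstract}
Freiman and Granovsky proved a local limit theorem, and with it an asymptotic formula for the coefficients of $\exp\sum a_jx^j$, when $a_j$ lies between $j^{p_1-1}$ and $j^{p_2-1}$ with $p_1>2p_2/3$. We show that a lower bound of order $j^{p-1}$ allows the upper bound $\exp(o(j^{p/(p+2)}))$, and that $o$ cannot be replaced by a small constant. More generally, we find the optimal upper bound for every doubling lower bound on $ja_j$ that tends to infinity, however slowly. When the $a_j$ grow at most polynomially and only their partial sums are bounded below, by a large enough power, we obtain a formula with a singular series and a necessary and sufficient condition for the local limit theorem.
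\end{abstract}

\section{Introduction and summary}

This paper is prompted by a restriction in the main result of Freiman and Granovsky \cite{FG}, which concerns the following model. Let $\Omega_n$ be the set of partitions $\eta=(n_1,\dots,n_n)$, $\sum_j jn_j=n$, of an integer $n$. A parameter function $a=(a_j)_{j\ge1}$, $a_j\ge0$, determines
\begin{equation}\label{cn}
c_n=\sum_{\eta\in\Omega_n}\prod_{j=1}^n\frac{a_j^{n_j}}{n_j!},
\qquad
\sum_{n\ge0}c_nx^n=\exp\Big(\sum_{j\ge1}a_jx^j\Big).
\end{equation}
If all $a_j$ are positive, the summands in (\ref{cn}), divided by $c_n$, form the equilibrium measure of a reversible coagulation-fragmentation process. In this process the rates of merging and splitting for groups of sizes $i,j$ have ratio $a_{i+j}/(a_ia_j)$; see \cite{DGG}. The same numbers normalize random assemblies and permutations with cycle weights $ja_j$. Replacing $a_j$ by $\rho^ja_j$ replaces $c_n$ by $\rho^nc_n$, so we work with series of radius of convergence $1$.

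Define $\sigma_n$ and $B_n$ by
\begin{equation}\label{sig}
\sum_{j=1}^n ja_je^{-j\sigma_n}=n,\qquad B_n^2=\sum_{j=1}^n j^2a_je^{-j\sigma_n}.
\end{equation}
We write $f\preceq g$ if $f\le Cg$ for all large values of the argument, and $f\asymp g$ if $f\preceq g\preceq f$. The local limit theorem of \cite{FG} (Theorem 1 and Corollary 1 there) is equivalent to
\begin{equation}\label{main}
c_n\sim\frac1{\sqrt{2\pi B_n^2}}\exp\Big(n\sigma_n+\sum_{j=1}^na_je^{-j\sigma_n}\Big).
\end{equation}
It is proved for $a_{j+1}/a_j\to1$ and
\begin{equation}\label{23}
j^{p_1-1}\preceq a_j\preceq j^{p_2-1},\qquad 0<\tfrac23p_2<p_1\le p_2 .
\end{equation}

Condition (\ref{23}) has remained the standard hypothesis for irregular parameter functions. Granovsky and Stark \cite{GS} use it for multisets. Panagiotou and Ramzews \cite{PR}, and Cant\'on, Fern\'andez, Fern\'andez and Maci\'a \cite{CFFM}, prove Hayman admissibility under it. Faster and slower growth has been treated for special regular weights \cite{EU,RZ}. Another line of work assumes a meromorphic continuation of the associated Dirichlet series \cite{DT,G,OY}. To our knowledge, it has not been determined which bounds on the size of $a_j$ suffice for (\ref{main}). Our results are as follows.

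\medskip
\nin (i) \emph{Formula (\ref{main}) holds whenever, for some $p>0$,}
\begin{equation}\label{power}
j^{p-1}\preceq a_j\le\exp\big(o(j^{p/(p+2)})\big).
\end{equation}
In particular it holds for all $0<p_1\le p_2$ in (\ref{23}). No assumption on $a_{j+1}/a_j$ is needed.

\medskip
\nin (ii) \emph{This is optimal.} For all $p,\epsilon>0$ there is a parameter function with $a_{j+1}/a_j\to1$ and $j^{p-1}\le a_j\le\exp(\epsilon j^{p/(p+2)})$ for large $j$, for which (\ref{main}) is false.

\medskip
\nin (iii) Both statements are cases of Theorems \ref{llt} and \ref{sharp}, which treat a general lower bound $ja_j\ge w(j)\to\infty$. For example, if $a_j$ is polynomially bounded, then $ja_j/\log^2j\to\infty$ implies (\ref{main}), whereas $ja_j\ge K\log^2j$ does not, for any $K$.

\medskip
\nin (iv) Suppose only that $\sum_{j\le x}a_j\succeq x^p$ and $a_j\preceq j^{r-1}$, so that most $a_j$ may vanish. For $p$ above an explicit threshold $p_*(r)$, \emph{formula (\ref{main}) holds if and only if $\sum_{q\nmid j}a_j=\infty$ for every $q\ge2$}. Otherwise it must be corrected by a singular series (Theorem \ref{avg}). For $p<p_*(r)$, Theorem \ref{avg} is false.

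\section{The method and its history}

Let $\sigma>0$, put $L=1/\sigma$, and let $N$ be a positive integer or $\infty$. Set $\lambda_j=a_je^{-j/L}$ for $j\le N$ and $\lambda_j=0$ for $j>N$. With independent Poisson variables $Z_j$ of means $\lambda_j$, let
\[
Y=\sum_jjZ_j,\qquad M=EY=\sum_jj\lambda_j,\qquad B^2=\operatorname{Var}Y=\sum_jj^2\lambda_j .
\]
The next identity is the representation used in \cite{FG}. Its idea is due to Khintchine \cite{Kh}.

\begin{lemma}\label{rep}
For $0\le m\le N$ we have $c_m=\exp\big(m\sigma+\sum_j\lambda_j\big)\Pr(Y=m)$.
\end{lemma}

\begin{proof}
Sum $\Pr(Z_j=n_j\text{ for all }j)=e^{-m\sigma-\sum\lambda_j}\prod_ja_j^{n_j}/n_j!$ over $\Omega_m$.
\end{proof}

Thus (\ref{main}) says that $\sqrt{2\pi}B\Pr(Y=n)\to1$ for $\sigma=\sigma_n$, $N=n$. We shall prove the stronger statement
\begin{equation}\label{LLT}
\sup_{m\in\mathbb Z}\Big|\sqrt{2\pi}\,B\Pr(Y=m)-e^{-(m-M)^2/2B^2}\Big|\longrightarrow0 .
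\end{equation}
\emph{Unless stated otherwise, limits are taken as $L\to\infty$, uniformly in $2L\le N\le\infty$.} The choice (\ref{sig}) falls in this range.

\begin{lemma}\label{saddle}
Suppose that $\sum a_jx^j$ converges for $|x|<1$ and that $n^{-1}\sum_{j\le n}ja_j\to\infty$. Then $\sigma_n\to0$ and $n\sigma_n\to\infty$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For large $n$, the function $\sum_{j\le n}ja_je^{-j\sigma}$ decreases strictly from $\infty$ to $0$ on the real line. Fix $K,s>0$. At $\sigma=K/n$ it is at least $e^{-K}\sum_{j\le n}ja_j$, which exceeds $n$ for large $n$. At $\sigma=s$ it is bounded in $n$. Hence $K/n<\sigma_n<s$ eventually.
\end{proof}

By Fourier inversion,
\begin{equation}\label{inv}
\Pr(Y=m)=\int_{-1/2}^{1/2}\varphi(\alpha)e^{-2\pi i\alpha m}d\alpha,\qquad
\varphi(\alpha)=\exp\sum_j\lambda_j(e^{2\pi i\alpha j}-1).
\end{equation}
Let $\|x\|$ be the distance from $x$ to $\mathbb Z$. From $2\|x\|\le|\sin\pi x|\le\pi\|x\|$ we get
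\begin{equation}\label{V}
e^{-2\pi^2V(\alpha)}\le|\varphi(\alpha)|\le e^{-8V(\alpha)},\qquad V(\alpha):=\sum_j\lambda_j\|j\alpha\|^2 .
\end{equation}

Sums such as $V$ were used in partition problems by Roth and Szekeres \cite{RS} and by Freiman and Pitman \cite{FP}. The scheme followed in \cite{FG}, like that of Hayman \cite{Hay}, is to show that $|\varphi|=o(1/B)$ outside a neighbourhood of $0$ on which $\varphi$ is nearly Gaussian. The constant $2/3$ arises in \cite{FG} when the third cumulant is estimated by the upper bound on $a_j$ and the variance by the lower bound.

We depart from this scheme in two ways. First, we use a Lindeberg truncation at a level $J$ in place of the third cumulant. Second, we give up the bound $|\varphi|=o(1/B)$, which can be false under (\ref{power}); see the Example in Section 5. Instead we show that every peak of $|\varphi|$ has width $O(1/B)$, and then add up the heights of the peaks. As a result no upper estimate of $B$ is needed. The width is controlled by the triangle inequality for $\sqrt V$, a device familiar from Hal\'asz's work on concentration functions \cite{Hal}.

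\section{Proof of the local limit theorem}

The letters $\gamma,\gamma_0,C$ denote positive constants, which may depend on the parameter function and its bounds. The values of $\gamma$ and $C$ may change from line to line.

Call a positive integer $J=J(L)$ a \emph{cut-off} if
\begin{equation}\label{cut}
J=o(B),\qquad\sum_{j>J}j^2\lambda_j=o(B^2).
\end{equation}
For a cut-off and large $L$ we have $\sum_{j\le J}j^2\lambda_j\ge B^2/2$, and therefore
\begin{equation}\label{quad}
V(\beta)\ge\tfrac12\beta^2B^2,\qquad|\beta|\le\frac1{2J}.
\end{equation}

\begin{lemma}\label{clt}
If a cut-off exists, then $\chi(t):=\varphi(t/B)e^{-2\pi itM/B}\to e^{-2\pi^2t^2}$ for every real $t$.
\end{lemma}

\begin{proof}
Since $|e^{iu}-1-iu+u^2/2|\le\min(|u|^3,u^2)$, the exponent of $\chi(t)$ differs from $-2\pi^2t^2$ by at most $|2\pi t|^3J/B+(2\pi t)^2B^{-2}\sum_{j>J}j^2\lambda_j$.
\end{proof}

The next lemma bounds the width of the peaks.

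\begin{lemma}\label{cell}
Assume (\ref{quad}). For every closed interval $I$ of length at most $1/(2J)$,
\[
B\int_I|\varphi(\alpha)|\,d\alpha\le\sqrt{2\pi}\,\exp\big(-4\min_IV\big).
\]
\end{lemma}

\begin{proof}
Let $V$ attain its minimum on $I$ at $\alpha_I$. For $\alpha\in I$, the inequality $\|x-y\|\le\|x\|+\|y\|$ and Minkowski's inequality give
\[
\sqrt{V(\alpha-\alpha_I)}\le\sqrt{V(\alpha)}+\sqrt{V(\alpha_I)}\le2\sqrt{V(\alpha)} .
\]
Hence, by (\ref{quad}),
\[
8V(\alpha)\ge4V(\alpha_I)+V(\alpha-\alpha_I)\ge4V(\alpha_I)+\tfrac12(\alpha-\alpha_I)^2B^2.
\]
Insert this in (\ref{V}) and integrate.
\end{proof}

We now define our class of parameter functions. A \emph{gauge} is a continuous, nondecreasing, unbounded function $w:[1,\infty)\to[1,\infty)$. Put
\[
b(x)=x\sqrt{w(x)},\qquad A(y)=\sum_{y<j\le2y}a_j .
\]
Let $\G(w)$ consist of all $a$ such that
\begin{align}
&ja_j\ge w(j)\quad\text{for all large }j,\label{low}\\
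&\log A(b(x))=o\big(\sqrt{w(x)}\big)\quad\text{as }x\to\infty.\label{up}
\end{align}
The quantity $b(L)$ is the order of the standard deviation guaranteed by (\ref{low}). Condition (\ref{up}) will ensure that the summands of $Y$ with $j$ of that order or larger are negligible.

\begin{lemma}\label{lower}
Assume (\ref{low}). For large $L$ we have $B\ge\gamma b(L)$ and
\begin{align}
V(\alpha)&\ge\gamma_0\alpha^2b(L)^2, &&0<\alpha\le1/L,\label{V1}\\
V(\alpha)&\ge\gamma_0w(L)+\log(\alpha L)-C, &&1/L\le\alpha\le1/2.\label{V2}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma_0=e^{-2}/512$. Fix $x_1\ge4$ such that $\gamma_0w(x_1)\ge1$ and (\ref{low}) holds for $j\ge x_1$. For $x_1\le x\le L$ and $x<j\le2x$ we have $\lambda_j\ge e^{-2}w(x)/(2x)$. With $x=L$ this gives the bound on $B$.

For $0<\alpha\le1/2$ put $d=\lfloor\min(x/2,1/(2\alpha))\rfloor\ge1$. Then $\|d\alpha\|=d\alpha\ge\frac14\min(\alpha x,1)$, and
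\[
\|j\alpha\|^2+\|(j+d)\alpha\|^2\ge\tfrac12\|d\alpha\|^2 .
\]
Sum this over the integers $j\in(x,2x-d]$, of which there are at least $x/4$. Each index in $(x,2x]$ occurs at most twice, so $\sum_{x<j\le2x}\|j\alpha\|^2\ge x\min(\alpha^2x^2,1)/256$. Consequently
\[
\sum_{x<j\le2x}\lambda_j\|j\alpha\|^2\ge\gamma_0w(x)\min(\alpha^2x^2,1),\qquad x_1\le x\le L.
\]
The choice $x=L$ gives (\ref{V1}) and the first term of (\ref{V2}). Each of the disjoint blocks with $x=2^{-i}L\ge x_1/\alpha$, $i\ge1$, adds at least $1$. There are at least $\log_2(\alpha L/x_1)-1$ such blocks, which proves (\ref{V2}).
\end{proof}

\begin{lemma}\label{tail}
Let $a\in\G(w)$. For every fixed $0<\epsilon\le1$,
\begin{equation}\label{tl}
\sum_{j>\epsilon b(L)}j^2a_je^{-j/L}=o(L^2).
\end{equation}
In particular $\sum a_jx^j$ converges for $|x|<1$. Moreover, there is a cut-off with $L\le J=o(b(L))$.
\end{lemma}

\begin{proof}
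Let $L$ be large and $y\ge\epsilon b(L)$. Write $y=b(x)$; then $x\to\infty$ with $L$, uniformly in $y$. If $x\ge L$, then $\sqrt{w(x)}=y/x\le y/L$. If $x\le L$, then $\sqrt{w(x)}\le\sqrt{w(L)}\le y/(\epsilon L)$. So (\ref{up}) gives $A(y)\le e^{y/2L}$ for all these $y$, and
\[
\sum_{y<j\le2y}j^2a_je^{-j/L}\le4y^2e^{-y/2L}.
\]
Put $u=\epsilon\sqrt{w(L)}\to\infty$ and sum over $y=2^iuL$, $i\ge0$. The result is at most $4L^2\sum_i(2^iu)^2e^{-2^iu/2}=o(L^2)$.

Relation (\ref{tl}) persists if $\epsilon=\epsilon(L)$ tends to $0$ slowly enough, and we may also require $\epsilon(L)\sqrt{w(L)}\ge1$. Since $B\ge\gamma b(L)\ge\gamma L$, the number $J=\lceil\epsilon(L)b(L)\rceil$ satisfies (\ref{cut}).
\end{proof}

It remains to add up the peaks away from the origin.

\begin{lemma}\label{minor}
For $a\in\G(w)$ and $J$ as in Lemma \ref{tail},
\[
B\int_{1/(2J)}^{1/2}J\alpha\,|\varphi(\alpha)|\,d\alpha\longrightarrow0 .
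\]
\end{lemma}

\begin{proof}
For $1\le k<J$ let $\alpha_k$ minimize $V$ on $[k/(2J),(k+1)/(2J)]$. On this interval $J\alpha\le k$. By Lemma \ref{cell} it suffices to show that $\sum_kke^{-4V(\alpha_k)}\to0$.

By (\ref{V1}), the terms with $\alpha_k\le1/L$ contribute at most
\[
\sum_{k\ge1}k\exp\big(-\gamma_0k^2b(L)^2/J^2\big),
\]
which tends to $0$ because $J=o(b(L))$. By (\ref{V2}) and $J/L\le\sqrt{w(L)}$, the other terms contribute at most
\[
Ce^{-4\gamma_0w(L)}\sum_{k\ge1}k\Big(\frac{2J}{kL}\Big)^4\le Cw(L)^2e^{-4\gamma_0w(L)}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{thm}\label{llt}
Let $w$ be a gauge and $a\in\G(w)$. Then the local limit theorem (\ref{LLT}) holds. In addition,
\begin{equation}\label{diff}
\sup_mB\,|\Pr(Y=m)-\Pr(Y=m-1)|=o(\sigma).
\end{equation}
\end{thm}

\begin{proof}
The function $|\varphi|$ is even, and $J\alpha\ge1/2$ in the integral of Lemma \ref{minor}. Hence (\ref{inv}) gives, uniformly in $m$,
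\[
B\Pr(Y=m)=\int_{|t|\le B/(2J)}\chi(t)e^{-2\pi it(m-M)/B}dt+o(1).
\]
Here $B/J\to\infty$, and $|\chi(t)|\le e^{-4t^2}$ by (\ref{V}) and (\ref{quad}). By Lemma \ref{clt} and dominated convergence, $\chi(t)\mathbf 1_{\{|t|\le B/(2J)\}}$ tends to $e^{-2\pi^2t^2}$ in $L^1(\mathbb R)$. Since $\int e^{-2\pi^2t^2-2\pi itx}dt=(2\pi)^{-1/2}e^{-x^2/2}$, we obtain (\ref{LLT}).

The left side of (\ref{diff}) is at most $2\pi B\int_{-1/2}^{1/2}|\alpha\varphi(\alpha)|d\alpha$. The range $|\alpha|\le1/(2J)$ contributes $O(1/B)$. The rest contributes $o(1/J)$ by Lemma \ref{minor}. Both are $o(1/L)$.
\end{proof}

A gauge is \emph{doubling} if $w(2x)=O(w(x))$. Equivalently, for some $K,\kappa$,
\begin{equation}\label{dbl}
w(tx)\le Kt^\kappa w(x),\qquad t,x\ge1.
\end{equation}
In that case
\begin{equation}\label{wb}
w(2b(x))=O\big(w(x)^{1+\kappa/2}\big).
\end{equation}

\begin{cor}\label{cases}
Each of the following conditions implies $a\in\G(w)$ for some gauge $w$, and hence (\ref{LLT}):
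\begin{itemize}
\item[(a)] condition (\ref{power}), for some $p>0$;
\item[(b)] $ja_j/\log^2j\to\infty$ and $a_j\preceq j^r$ for some $r$;
\item[(c)] $w(j)\le ja_j\le w(j)^r$ for large $j$, with some $r$ and a doubling gauge $w$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Take $w(x)=\max(1,\gamma x^p)$. Then $\sqrt{w(x)}\asymp b(x)^{p/(p+2)}$, while $\log A(y)=o(y^{p/(p+2)})$.

(b) Take a gauge $w(x)\le x$ satisfying (\ref{low}) and $w(x)/\log^2x\to\infty$. Then $\log A(b(x))=O(\log x)$.

(c) As $\sum_{y<j\le2y}1/j\le1$, we have $A(y)\le w(2y)^r$. By (\ref{wb}), $\log A(b(x))=O(\log w(x))$.
\end{proof}

\section{The range of validity of the local limit theorem}

We first show that $o$ in (\ref{up}) cannot be replaced by any constant, even for monotone and slowly changing weights $ja_j$.

\begin{thm}\label{sharp}
Let $w$ be a doubling gauge and $\epsilon>0$. There is a parameter function for which (\ref{main}) is false, although $ja_j$ is nondecreasing, $ja_j\ge w(j)$ for all $j$, and
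\begin{equation}\label{eps}
A(b(x))\le\max_{j\le2b(x)}ja_j\le\exp\big(\epsilon\sqrt{w(x)}\big)\quad\text{for all large }x.
\end{equation}
If $w(j+1)/w(j)\to1$, then also $a_{j+1}/a_j\to1$.
\end{thm}

\begin{proof}
We add to $w(j)$ a sequence of smooth steps. Each of them creates, for one value of $n$, a Poisson summand comparable with the standard deviation.

\medskip
\nin{\bf Constants.} Let $a'$ satisfy $w(j)\le ja'_j\le w(j)+H$ for all $j$, with some constant $H$. Then $a'\in\G(w)$, as in Corollary \ref{cases}(c). Put
\[
M'=\sum_{j\ge1}ja'_je^{-j/L},\qquad D^2=\sum_{j\ge1}j^2a'_je^{-j/L}.
\]
By (\ref{dbl}), $M'\asymp Lw(L)$ and $K_1^{-1}b(L)\le D\le K_1b(L)$ for large $L$. The constant $K_1$ depends on $w$ only, since $H$ adds at most $HL^2=o(b(L)^2)$ to $D^2$. Set $\delta=\min(1,\epsilon/32)$ and fix $\theta>0$ with $\theta K_1\sqrt{K\delta^{-\kappa}}\le\epsilon/4$.

For a Poisson variable $\Pi$ of mean $\nu$, let
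\[
F(\nu)=\sqrt{1+\theta^2\nu}\;E\,e^{-\theta^2(\Pi-\nu)^2/2}.
\]
As $\nu\to0$,
\[
F(\nu)=1+\nu\big(e^{-\theta^2/2}-1+\theta^2/2\big)+O(\nu^2).
\]
The coefficient of $\nu$ is positive, so we can fix $\nu>0$ with $F(\nu)>1$. Neither $\theta$ nor $\nu$ depends on $a'$.

\medskip
\nin{\bf One step.} Fix $a'$ as above and an integer $n'\ge1$, and let $L\to\infty$. Put
\[
R=\lfloor\theta D\rfloor,\qquad n=\lfloor M'+\nu R\rfloor .
\]
Both $R/L$ and $n/R$ have order $\sqrt{w(L)}$. Since $n\ge b(L)$ eventually, (\ref{tl}) shows that the terms $j>n$ contribute $o(L^2)$ to $D^2$, and hence $o(L)$ to $M'$. Therefore
\[
\Delta:=n-\sum_{j\le n}ja'_je^{-j/L}\sim\nu R .
\]
Define
\[
u(j)=0\quad(j\le n'),\qquad u(j)=Ue^{-2\max(R-j,0)/L}\quad(j>n'),
\]
where $U$ is determined by $\sum_{j\le n}u(j)e^{-j/L}=\Delta$. The parameter function $a'_j+u(j)/j$ then has $\sigma_n=1/L$ exactly. For $j>n'$,
\begin{equation}\label{tent}
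u(j)e^{-j/L}=Ue^{-R/L}e^{-|j-R|/L}.
\end{equation}
Hence $U\sim\nu Re^{R/L}/(2L)$, and $\log U\le5R/(4L)$ for large $L$.

For this parameter function and $N=n$, write $Y=Y'+Y''$, where the independent summands correspond to $a'_j$ and $u(j)/j$. Then $EY'=n-\Delta$ and $\operatorname{Var}Y'\sim D^2$. Let $\xi$ take the value $j/R$ with probability $u(j)e^{-j/L}/\Delta$, $n'<j\le n$. By (\ref{tent}), $E|\xi-1|=O(L/R)\to0$. Thus
\[
Ee^{itY''/R}=\exp\Big(\frac\Delta R\,E\,\frac{e^{it\xi}-1}{\xi}\Big)\to e^{\nu(e^{it}-1)},
\qquad\operatorname{Var}Y''=\Delta R\,E\xi\sim\nu R^2 .
\]
So $(Y''-\Delta)/D$ converges in law to $\theta(\Pi-\nu)$, and $B_n^2/D^2\to1+\theta^2\nu$. Conditioning on $Y''$ and applying Theorem \ref{llt} to $Y'$, we get
\begin{equation}\label{Flim}
\sqrt{2\pi}\,B_n\Pr(Y=n)=\frac{B_n}{D}\Big(E\exp\Big(-\frac{(Y''-\Delta)^2}{2\operatorname{Var}Y'}\Big)+o(1)\Big)\longrightarrow F(\nu).
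\end{equation}

\medskip
\nin{\bf Size of the step.} We claim that, for large $L$,
\begin{equation}\label{size}
u(j)\le e^{-R/4L}\exp\big(\tfrac\epsilon2\sqrt{w(x)}\big)\qquad\text{whenever }x\ge1,\ j\le2b(x).
\end{equation}
If $j\le R/4$, then $u(j)\le Ue^{-3R/2L}\le e^{-R/4L}$. Suppose $j>R/4$, so that $R<8b(x)$. For $x\le\delta L$ this gives $R/L\le8\delta\sqrt{w(x)}$. For $x>\delta L$, (\ref{dbl}) gives
\[
R/L\le\theta K_1\sqrt{w(L)}\le\theta K_1\sqrt{K\delta^{-\kappa}w(x)}.
\]
In both cases $R/L\le\frac\epsilon4\sqrt{w(x)}$, and (\ref{size}) follows from $u(j)\le e^{5R/4L}$.

\medskip
\nin{\bf Iteration.} Let $n_0=1$. At stage $k$ perform the step with $ja'_j=w(j)+\sum_{i<k}u_i(j)$ and $n'=n_{k-1}$, obtaining $R_k,n_k,u_k$. Choose $L=L_k\ge k$ so large that the bounds just proved hold, that
\[
4(n_{k-1}+1)\le R_k<n_k,\qquad e^{-R_k/4L_k}\le2^{-k},
\]
and that the left side of (\ref{Flim}) exceeds $(1+F(\nu))/2$. Define
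\[
ja_j=w(j)+\sum_ku_k(j).
\]
This sequence is nondecreasing. Stages after the $k$th leave $a_1,\dots,a_{n_k}$ unchanged, so (\ref{main}) fails along $(n_k)$. The bound (\ref{eps}) follows from (\ref{size}) and (\ref{wb}).

Finally, for $n_{k-1}\le j<n_k$, the only $u_i$ that can change between $j$ and $j+1$ is $u_k$. Its increment is at most $2^{-k}+(e^{2/L_k}-1)u_k(j)$. This proves the last assertion.
\end{proof}

Taking $w(x)=x^p$ and $2b(x)=j$ in (\ref{eps}) gives statement (ii) of Section 1. Taking $w(x)=\max(1,K\log^2x)$ gives, for any $K,\epsilon>0$, a counterexample with $K\log^2j\le ja_j\le j^\epsilon$ for large $j$. Thus Corollary \ref{cases}(b) is optimal too.

\medskip
We now drop the pointwise lower bound. Let $0<p\le r$ and assume
\begin{equation}\label{H}
\sum_{j\le x}a_j\succeq x^p,\qquad a_j\preceq j^{r-1},\qquad
p>p_*(r):=\begin{cases}2r/(r+2),&r\le1,\\ 2r/3,&1<r<3,\\ 2,&r\ge3.\end{cases}
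\end{equation}
A density threshold $2/3$ already occurs in the work of Roth and Szekeres \cite{RS} and of Richmond \cite{Ri} on partitions (see also the comment after Corollary 1 in \cite{GS}). The count of residues in the next lemma is in that tradition. Quantitative conditions on the weight carried by non-multiples of $q$ are used, together with analytic hypotheses, in \cite{DT,G,OY}. Here we impose no arithmetic condition.

\begin{lemma}\label{res}
Under (\ref{H}) there are $\delta,x_0>0$ such that
\[
\sum_{j\le x}a_j\|jh/q\|^2\ge\gamma x^{2+\delta}q^{-2}\qquad\text{whenever }x_0\le x<q,\ \gcd(h,q)=1 .
\]
In particular, $\sum_{j\le x}j^2a_j\ge\gamma x^{2+\delta}$ for $x\ge x_0$.
\end{lemma}

\begin{proof}
The residues $jh\bmod q$, $1\le j\le x$, are distinct and nonzero. So fewer than $2t$ of these $j$ satisfy $\|jh/q\|<t/q$, and none does if $t=1$. The sum of $a_j$ over these indices is at most $Ct^r$ if $r\le1$, and at most $Ctx^{r-1}$ if $r>1$.

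For $r<3$ let $t$ be a small constant times $x^\tau$, where $\tau=p/r$ if $r\le1$ and $\tau=p-r+1$ if $1<r<3$. For $r\ge3$ let $t=1$ and $\tau=0$. In each case the other indices $j\le x$ carry weight at least $\gamma x^p$. The sum is therefore at least $\gamma x^{p+2\tau}q^{-2}$, and $p>p_*(r)$ says exactly that $\delta:=p+2\tau-2>0$. For the last claim take $h=1$ and $q>2x$.
\end{proof}

For a reduced fraction $h/q$ put
\[
\psi(h/q)=\exp\sum_{q\nmid j}a_j(e^{2\pi ijh/q}-1)\quad\text{if }\sum_{q\nmid j}a_j<\infty,
\]
and $\psi(h/q)=0$ otherwise. In particular $\psi(0/1)=1$. As in the Hardy--Littlewood circle method, form the singular series
\[
\mathfrak S(m)=\sum_{q\ge1}\ \sum_{\substack{0\le h<q\\ \gcd(h,q)=1}}\psi(h/q)e^{-2\pi imh/q}.
\]

\begin{thm}\label{avg}
Assume (\ref{H}). Then $\mathfrak S$ converges absolutely and
\begin{equation}\label{sing}
\sup_m\Big|\sqrt{2\pi}\,B\Pr(Y=m)-\mathfrak S(m)e^{-(m-M)^2/2B^2}\Big|\longrightarrow0 .
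\end{equation}
Each of (\ref{main}) and (\ref{LLT}) is equivalent to
\begin{equation}\label{div}
\sum_{q\nmid j}a_j=\infty\qquad\text{for every }q\ge2 .
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{res} with $x=q/2$ gives $|\psi(h/q)|\le\exp(-\gamma q^\delta)$ for large $q$, whence the absolute convergence. The lemma also gives $B^2\ge\gamma L^{2+\delta}$. As $a_j$ is polynomially bounded, $J=\lceil L\log^2L\rceil$ is a cut-off.

By Dirichlet's approximation theorem, $\mathbb R/\mathbb Z$ is covered by the arcs
\[
\alpha=\frac hq+\beta,\qquad|\beta|\le\frac1{2Jq},\qquad q\le2J,\quad\gcd(h,q)=1 .
\]
On such an arc, $\|j\alpha\|\ge\max(j|\beta|,\frac12\|jh/q\|)$ for $j\le J$. Indeed, if $q\mid j$ then $\|j\alpha\|=j|\beta|$, and otherwise $\|jh/q\|\ge1/q\ge2j|\beta|$. Hence
\[
V(\alpha)\ge\max\Big(\frac{\beta^2B^2}2,\frac W{4e}\Big),\qquad W:=\sum_{j\le L}a_j\|jh/q\|^2,
\]
and so
\begin{equation}\label{arc}
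|\varphi(h/q+\beta)|\le\exp(-2\beta^2B^2-W/e).
\end{equation}

For large $q\le2J$, the number $x=\min(L,q/2)$ is at least $\gamma q/\log^2q$. Lemma \ref{res} then shows that $W\ge q^{\delta/2}$ for $q_0\le q\le2J$, with $q_0$ independent of $L$. Fix $Q\ge q_0$. By (\ref{arc}), the integral of $B|\varphi|$ over the arcs with $q>Q$ is at most
\begin{equation}\label{Q}
C\sum_{q>Q}q\exp(-q^{\delta/2}/e).
\end{equation}

The arcs with $q\le Q$ are disjoint for large $L$. For each of them and each fixed $t$,
\[
\varphi(h/q+t/B)e^{-2\pi itM/B}\longrightarrow\psi(h/q)e^{-2\pi^2t^2}.
\]
If $\sum_{q\nmid j}a_j=\infty$, this follows from (\ref{arc}), because $W\to\infty$. Otherwise the left side equals
\[
\chi(t)\exp\sum_{q\nmid j}\lambda_je^{2\pi ijt/B}(e^{2\pi ijh/q}-1),
\]
and we use Lemma \ref{clt} and dominated convergence in the sum. By (\ref{arc}) we may integrate in $t$. The arc thus contributes
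\[
\psi(h/q)e^{-2\pi imh/q}e^{-(m-M)^2/2B^2}+o(1)
\]
to $\sqrt{2\pi}B\Pr(Y=m)$, uniformly in $m$. Since (\ref{Q}) tends to $0$ as $Q\to\infty$, we obtain (\ref{sing}).

By Lemma \ref{res}, $\sum_{j\le n}ja_j\ge\gamma n^{1+\delta}$, so Lemma \ref{saddle} applies. If (\ref{div}) holds, then $\mathfrak S\equiv1$, which gives (\ref{LLT}); and (\ref{LLT}) gives (\ref{main}). Conversely, (\ref{main}) and (\ref{sing}) imply $\mathfrak S(n)\to1$. Then, for $q\ge2$,
\[
\psi(1/q)=\lim_{k\to\infty}\frac1k\sum_{n\le k}\mathfrak S(n)e^{2\pi in/q}=0,
\]
which is (\ref{div}).
\end{proof}

\nin{\bf Remark.} For every $0<p<p_*(r)$, (\ref{LLT}) can fail although the first two conditions of (\ref{H}) and (\ref{div}) hold. We take $N=\infty$.

Let $r\le1$. Take $y_1$ large and $y_{k+1}=y_k^{r/p}$. Put $a_j=j^{r-1}$ on the blocks $[y_k,2y_k]$ and $a_j=0$ elsewhere. The three conditions are immediate. With $y=y_{k+1}$, choose $L$ so that $\sum_{y\le j\le2y}\lambda_j=1$. Then $y/L\asymp\log y$, so this unit mass concentrates on $j\sim y$. The earlier blocks contribute $O(y_k^{r+2})=o(y^2)$ to the variance, and the later ones $o(1)$. Hence $B\sim y$, and $(Y-M)/B$ tends to a centred Poisson law. This contradicts (\ref{LLT}).

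Let $r>1$. Choose $r'<\min(r,3)$ and $\eta<1$ with $p+\eta<r'<3\eta$. Put $a_j=j^{r'-1}$ if $\|j\sqrt2\|\le j^{-\eta}$, and $a_j=0$ otherwise. For a quadratic irrational $\zeta$, the number of $k\le x$ with $k\zeta$ in an arc $I\subset\mathbb R/\mathbb Z$ is $|I|x+O(\log x)$, uniformly in $I$ \cite[Ch.~2, \S3]{KN}. Take $\zeta=q\sqrt2$ for a fixed $q\ge1$. It follows that the number of $j\equiv1\pmod q$ in $(x,2x]$ with $a_j>0$ has order $x^{1-\eta}$. This gives the three conditions, and also
\[
V(\sqrt2)\le\sum_ja_jj^{-2\eta}<\infty.
\]
By (\ref{V}), $\varphi(\sqrt2)$ stays away from $0$. But (\ref{LLT}) and Chebyshev's inequality would give $\sum_m|\Pr(Y=m)-\Pr(Y=m-1)|\to0$, and this sum is at least $|1-e^{2\pi i\sqrt2}|\,|\varphi(\sqrt2)|$.

\section{The asymptotic formula for $c_n$}

Lemmas \ref{rep} and \ref{saddle}, with Theorems \ref{llt} and \ref{avg} at $m=M=N=n$, give the formula announced in Section 1.

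\begin{cor}\label{formula}
If $a\in\G(w)$ for some gauge $w$, and in particular under (\ref{power}), then (\ref{main}) holds. Under (\ref{H}),
\[
c_n=\frac{\mathfrak S(n)+o(1)}{\sqrt{2\pi B_n^2}}\exp\Big(n\sigma_n+\sum_{j=1}^na_je^{-j\sigma_n}\Big),\qquad n\to\infty .
\]
\end{cor}

Since $N=\infty$ is allowed, the same formulas hold with all sums, including those in (\ref{sig}), extended to infinity.

\medskip
\nin{\bf Remark.} Multisets are covered as well. Let $y\ge1$. After the substitution $x\mapsto x/y$, the product $\prod_j(1-x^j)^{-a_jy^j}$ takes the form (\ref{cn}) with parameter function
\[
a_j^*=\sum_{l\mid j}\frac lj\,a_ly^{l-j},\qquad a_j\le a_j^*\le\sum_{l\le j}a_l.
\]
Conditions (a) and (b) of Corollary \ref{cases} pass from $a$ to $a^*$. So the saddle-point formula for the number of multisets, obtained in \cite{GS,PR} under (\ref{23}), holds in its untruncated form under either of them.

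\medskip
\nin{\bf Example.} We show that Corollary \ref{formula} reaches beyond Hayman's class. With $N=\infty$, admissibility \cite{Hay} implies
\begin{equation}\label{hay}
|\varphi(\alpha)|\le2e^{-2\pi^2\alpha^2B^2}+o(1/B)\qquad\text{uniformly for }|\alpha|\le1/2 .
\end{equation}
Fix $p/(p+3)<\beta<p/(p+2)$. Let $a_j=j^{p-1}$, except that $a_R=\exp(R^\beta)$ for $R$ in a very sparse infinite set. Then (\ref{power}) holds.

For such an $R$ take $L=2R^{1-\beta}$, so that $B^2\ge\lambda_R=\exp(R^\beta/2)$. If the set is sparse enough, then $\sum_{j\ne R}j^2\lambda_j=O(L^{p+2})$. The term $j=R$ does not contribute to $V(1/R)$, and therefore
\[
V(1/R)=O(L^{p+2}R^{-2})=o(R^\beta).
\]
By (\ref{V}), $B|\varphi(1/R)|\to\infty$, whereas $Be^{-2\pi^2B^2/R^2}\to0$. Thus (\ref{hay}) fails.

\medskip
In \cite{FG}, formula (\ref{main}) served to verify, under (\ref{23}), the conjecture of \cite{DGG} that $a_{n+1}/a_n\to1$ implies $c_{n+1}/c_n\to1$. Bell and Burris proved that conjecture in \cite{BB}, and in \cite{BB2} they obtained the limit of the ratio for wide classes of irregular multisets. Theorem \ref{llt} gives the next term, which Granovsky and Stark \cite{GS} found under (\ref{23}).

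\medskip
\nin{\bf Assertion.} \emph{If $a\in\G(w)$, then $c_n/c_{n-1}=\exp(\sigma_n+o(\sigma_n))$. In particular, $c_n/c_{n-1}\to1$ and $c_n$ is eventually strictly increasing.}

\begin{proof}
Take $\sigma=\sigma_n$ and $N=n$. By Lemma \ref{rep},
\[
\frac{c_n}{c_{n-1}}=e^{\sigma_n}\frac{\Pr(Y=n)}{\Pr(Y=n-1)}.
\]
By (\ref{LLT}) and (\ref{diff}), the last quotient is $1+o(\sigma_n)$. By Lemma \ref{saddle}, $\sigma_n$ is eventually positive and tends to $0$.
\end{proof}

\nin{\bf Concluding remark.} The gauge has to be unbounded. For $a_j=1/j$ we have $c_n=1$, $\sigma_n=0$ and $B_n^2\sim n^2/2$. The quotient of the two sides of (\ref{main}) then tends to $\sqrt\pi\,e^{-\gamma_E}=0.995\ldots$, where $\gamma_E$ is Euler's constant.

For doubling gauges, Theorems \ref{llt} and \ref{sharp} locate the point at which bounds on the size of $a_j$ cease to guarantee (\ref{main}). Individual parameter functions beyond that point may still satisfy it. The boundary case $p=p_*(r)$ of Theorem \ref{avg} is not decided here.

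\end{document}
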